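\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sect}[1]{\par\vspace{6mm}\noindent{\bf #1}\par\nopagebreak\vspace{3mm}}
\newcommand{\sub}[1]{\par\vspace{3mm}\noindent{\bf #1}\par\nopagebreak\vspace{1mm}\noindent}
\newcommand{\stm}[1]{\par\vspace{2mm}\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\square$\par\vspace{2mm}}
\begin{document}

\begin{center}
{\bf AN ELLIPTIC MULTI-COMPONENT WEIGHT FUNCTION\\
AND THE BAKER--FORRESTER IDENTITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
The multi-component weight function of Baker and Forrester is lifted to the elliptic level. Its integral is evaluated as a product of elliptic gamma and theta functions, for any number of components of any sizes. The evaluation contains the elliptic Selberg integral as a special case and the multi-component $q$-Baker--Forrester constant term identity as a limit. It is deduced from a reduction formula, which says that integrating out one component changes the base from $q$ to $qt$. The same formula shows that Rains' elliptic biorthogonal functions, with a shifted base and in a stated range of degrees, are biorthogonal for the new weight.
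\end{quote}

\sect{1. INTRODUCTION}

The ground state of the multi-component Calogero--Sutherland model led Baker and Forrester \cite{BF} to the constant term
\[
D={\rm CT}\prod_{i=1}^n(x_i;q)_a(q/x_i;q)_b\prod_{1\le i<j\le n}(x_i/x_j;q)_{\lambda_{ij}}(qx_j/x_i;q)_{\lambda_{ij}}.
\tag{1.1}
\]
The variables are divided into consecutive components of sizes $N_1\ge\dots\ge N_k\ge1$. The exponent $\lambda_{ij}$ is $\lambda+1$ inside a component and $\lambda$ otherwise. (The $N_0$ variables $w_j$ of ref.~\cite{BF} count here as $N_0$ components of size one. The order of the components does not affect the value \cite{Z}.) List the numbers $0,1,\dots,N_\alpha-1$, for all $\alpha$ together, as $\rho_1\le\dots\le\rho_n$, and put $c_j=(j-1)\lambda+\rho_j$. Conjectures 2.1 and 2.2 of ref.~\cite{BF} then amount to
\[
D=\prod_{\alpha=1}^k[N_\alpha]_{q^{\lambda+1}}!\ \prod_{j=1}^n
\frac{\Gamma_q(a+b+c_j+1)\,\Gamma_q(\lambda+c_j+1)}{\Gamma_q(a+c_j+1)\,\Gamma_q(b+c_j+1)\,\Gamma_q(\lambda+1)},
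\tag{1.2}
\]
where $[N]_q!=\prod_{j=1}^N(1-q^j)/(1-q)$.

When only one component has size greater than one, Baker and Forrester proved (1.2) for $a=\lambda$ and for $N_1=2$, and K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} proved it without restriction. The general identity is due to Zhou \cite{Z}, after work of Baratta \cite{Ba} on $a=b=0$. Again for one large component, symmetric functions have been inserted by Xin and Zhou \cite{XZ} and by Huang, Jiang and Zhou \cite{HJZ}, and versions at $q=1$ with shifted exponents were found by Bershtein, Feigin and Trufanov \cite{BFT}.

These results extend the $q$-Morris identity, which is the case $k=1$ of (1.2), or its limit $q\to1$. The $q$-Morris identity is itself a degenerate form of the elliptic Selberg integral, conjectured by van Diejen and Spiridonov \cite{DS} and proved by Rains \cite{R10}. We know of no earlier analogue of (1.2) at the elliptic level. In this paper we prove one, for all $k$ and all $N_1,\dots,N_k$.

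The proof explains the product form. We show that integrating out the largest component leaves an elliptic Selberg integral in the other variables with $q$ replaced by $qt$, so that the components can be removed one at a time. With $t=q^\lambda$, this shift of base is the one that occurs in the Macdonald polynomials of \cite[Conjecture 4.1]{BF}, and in the factorizations of Macdonald polynomials with prescribed symmetry in \cite{BDF,HJZ}.

The weight functions are defined in Section 2, where the reduction formula (Theorem 2.1) and the evaluation (Theorem 2.2) are stated. Section 3 proves the reduction formula. In Section 4 it is iterated to give the evaluation, and is then applied to biorthogonal functions. In the Appendix we recover (1.2) as a limit.

\sect{2. THE ELLIPTIC WEIGHT FUNCTION AND ITS INTEGRAL}

\sub{2.1 Review of the one-component case}
Let $p,q,t$ and $\bt=(t_1,\dots,t_6)$ be non-zero and of modulus less than one. Parameters are taken to be generic; our identities extend to other values by continuity. Put
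\[
\theta(x)=(x;p)_\infty(p/x;p)_\infty,\quad
\theta(x;q)_m=\prod_{i=0}^{m-1}\theta(q^ix),\quad
\Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.
\]
Thus $\theta(px)=\theta(1/x)=-x^{-1}\theta(x)$, $\Gamma(qx)=\theta(x)\Gamma(x)$ and $\Gamma(x)\Gamma(pq/x)=1$. Several arguments, or a sign $\pm$, denote a product. Integrals are over the unit torus, with Haar measure of total mass one. Let
\begin{align*}
\Delta_n(z;\bt;q)&=\prod_{i<j}\frac{\Gamma(tz_i^\pm z_j^\pm)}{\Gamma(z_i^\pm z_j^\pm)}\prod_{i=1}^n\frac{\prod_{r=1}^6\Gamma(t_rz_i^\pm)}{\Gamma(z_i^{\pm2})},\\
G_n(\bt;q)&=\prod_{j=1}^n\frac{\Gamma(t^j)\prod_{r<s}\Gamma(t^{j-1}t_rt_s)}{(p;p)_\infty(q;q)_\infty\Gamma(t)}.
\end{align*}
When the argument $q$ is changed, it is changed in $\Gamma$ too. The elliptic Selberg integral \cite{R10} states that $\int\Delta_n=2^nn!\,G_n$ if $t^{2n-2}t_1\cdots t_6=pq$.

Let $W_n$ be the group generated by permutations and inversions of $z_1,\dots,z_n$. Let $\cS^n_d$ be the space of $W_n$-invariant holomorphic functions on $(\mathbb C^*)^n$ that are multiplied by $(pz_i^2)^{-d}$ under $z_i\mapsto pz_i$. Then $\cS^n_0=\mathbb C$ and $\dim\cS^1_d=d+1$. For $F\in\cS^n_d$ define
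\[
L_n(F;\bt;q)=\frac{1}{2^nn!\,G_n}\int F\,\Delta_n,\qquad\text{where }\ t^{2n-2}q^dt_1\cdots t_6=pq.
\tag{2.1}
\]
We have $L_n(1;\bt;q)=1$. For integers $l_r\ge0$, the functional equation of $\Gamma$ gives
\[
L_n\Big(F\prod_{i,r}\theta(t_rz_i^\pm;q)_{l_r};\bt;q\Big)
=L_n(F;q^{l_1}t_1,\dots,q^{l_6}t_6;q)\prod_{r<s}\prod_{j=1}^n\theta(t^{j-1}t_rt_s;q)_{l_r+l_s}.
\tag{2.2}
\]

The product in (1.1) is not symmetric, and we need the corresponding form of $\Delta_n$. Put $A_t(x,y)=\theta(txy^\pm)/\theta(xy^\pm)$ and
\[
\Delta_n^+(z;\bt;q)=\Delta_n\,\frac{\prod_{i<j}A_t(z_i,z_j)}{\prod_i\theta(z_i^2)}
=\prod_{i<j}\frac{\Gamma(qtz_iz_j^\pm,\,tz_j^\pm/z_i)}{\Gamma(qz_iz_j^\pm,\,z_j^\pm/z_i)}
\prod_{i=1}^n\frac{\prod_r\Gamma(t_rz_i^\pm)}{\Gamma(qz_i^2,z_i^{-2})}.
\tag{2.3}
\]
Let $\cN^n_d$ be the space of holomorphic functions on $(\mathbb C^*)^n$ that are multiplied by $t^{2(n-i)}p^{-d-1}z_i^{-2d-4}$ under $z_i\mapsto pz_i$. For $g\in\cN^n_d$ put
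\[
\Sym g=\sum_{\sigma\in W_n}\sigma\Big(g\,\frac{\prod_{i<j}A_t(z_i,z_j)}{\prod_i\theta(z_i^2)}\Big).
\]
Each term has the multipliers of $\cS^n_d$. The only possible poles are simple ones along $z_iz_j^{\pm1}\in p^{\mathbb Z}$ and $z_i^2\in p^{\mathbb Z}$. Each such divisor is fixed by a reflection $z_i\mapsto z_j^{\mp1}$ or $z_i\mapsto 1/z_i$, combined with $p$-shifts, under which the sum is invariant up to a factor equal to $1$ on the divisor. So these poles are absent and $\Sym g\in\cS^n_d$. By the symmetry of $\Delta_n$,
\[
\int g\,\Delta^+_n=G_n(\bt;q)\,L_n(\Sym g;\bt;q).
\tag{2.4}
\]

\sub{2.2 Two components}
Write $Q=qt$. For variables $w_1,\dots,w_n$ and $z_1,\dots,z_N$ define
\[
\Delta_{n,N}(w,z)=\Delta_n^+(w;\bt;q)\prod_{i=1}^n\prod_{j=1}^N\frac{\Gamma(qtw_iz_j^\pm,\,tz_j^\pm/w_i)}{\Gamma(qw_iz_j^\pm,\,z_j^\pm/w_i)}
\ \Delta_N(z;\bt;q)\Big|_{t\mapsto Q}.
\tag{2.5}
\]
The coupling is $qt$ among the $z_j$ and $t$ for all other pairs. This corresponds to the exponents $\lambda+1$ and $\lambda$ in (1.1).

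\stm{Theorem 2.1}
Let $n\ge0$, $N\ge1$, $d=2N-2$ and $t^{2(n+N)-2}q^dt_1\cdots t_6=pq$. For every $g\in\cN^n_d$,
\begin{multline*}
\int g(t^{-1/2}w)\,\Delta_{n,N}(w,z)\\
=2^NN!\,G_n(\bt;q)\prod_{j=1}^N\frac{\Gamma(t^nQ^j)\prod_{r<s}\Gamma(t^nQ^{j-1}t_rt_s)}{(p;p)_\infty(q;q)_\infty\Gamma(Q)}
\ L_n(\Sym g;t^{1/2}\bt;Q).
\tag{2.6}
\end{multline*}
The displayed gamma functions have bases $(p,q)$, and the last factor has bases $(p,qt)$.

\sub{2.3 Any number of components}
Let $N_1\ge\dots\ge N_k\ge1$. Put $n_\alpha=N_{\alpha+1}+\dots+N_k$ and $n=n_0$. Component $\alpha$ consists of the $z_i$ with $i\in B_\alpha=\{n_\alpha+1,\dots,n_{\alpha-1}\}$. Choose any six integer sequences $e_r=(e_{r1},\dots,e_{rk})$ such that
\[
0=e_{r1}\le e_{r2}\le\dots\le e_{rk},\qquad \sum_{r=1}^6e_{r\alpha}=2(N_1-N_\alpha).
\]
With $x_+=\max(x,0)$, put $\xi_r(l)=t_rq^l\,t^{\sum_\beta(l-e_{r\beta})_+}$. Let $v_1,v_2,v_3\in\mathbb C^*$ be arbitrary. Our weight function is $\cW=\Delta_n^+(z;\bt;q)\,E_1\cdots E_k$, where
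\begin{align*}
E_\alpha={}&\prod_{\substack{i,j\in B_\alpha\\ i<j}}\theta\Big(\frac{qtz_i}{z_j},\frac{tz_j}{z_i},qt^{2-\alpha}z_iz_j,\frac{t^\alpha}{z_iz_j}\Big)
\prod_{i\in B_\alpha}\theta\Big(v_1z_i,v_2z_i,v_3z_i,\frac{t^{2\alpha-2}Q^{2(n_{\alpha-1}-i)}v_1v_2v_3}{z_i}\Big)\\
&\times\prod_{i\in B_\alpha}\prod_{r=1}^6\prod_{l=0}^{e_{r\alpha}-1}\theta\Big(\xi_r(l)z_i,\frac{\xi_r(l+1)}{qz_i}\Big).
\tag{2.7}
\end{align*}
The first two theta functions replace $t$ by $qt$, inside each component, in the factors of (2.3) that depend on $z_i/z_j$. The second line is absent when all components have the same size.

For an integer sequence $f$ with $0=f_1\le\dots\le f_k$, define
\[
H(x;f)=\prod_{j=1}^n\Gamma(t^{j-1}x)\prod_{\alpha=1}^k\prod_{j=0}^{N_\alpha-1}\prod_{l=0}^{f_\alpha+j-1}
\theta\big(xq^l\,t^{\,n_\alpha+j+\sum_{\beta<\alpha}(l+1-f_\beta)_+}\big).
\tag{2.8}
\]
Also put
\[
V_\alpha=\prod_{j=0}^{N_\alpha-1}\frac{\theta(Q^{j+1})}{\theta(Q)}\,
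\theta(t^{\alpha-1}Q^jv_1v_2,\ t^{\alpha-1}Q^jv_1v_3,\ t^{\alpha-1}Q^jv_2v_3).
\]

\stm{Theorem 2.2}
If $t^{2n-2}q^{2N_1-2}t_1\cdots t_6=pq$, then
\[
\int\cW=\prod_{\alpha=1}^kV_\alpha\ \prod_{j=1}^n\frac{\Gamma(q^{\rho_j+1}t^j)}{(p;p)_\infty(q;q)_\infty\Gamma(qt)}
\prod_{1\le r<s\le6}H(t_rt_s;e_r+e_s).
\tag{2.9}
\]
Moreover, whenever $f_\alpha+N_\alpha$ is non-increasing in $\alpha$,
\[
H(x;f)=\prod_{j=1}^n\Gamma(q^{m_j}t^{j-1}x),
\tag{2.10}
\]
where $m_1\le\dots\le m_n$ lists the numbers $f_\alpha+j$ with $1\le\alpha\le k$ and $0\le j<N_\alpha$.

\vspace{2mm}
For example, for $k$ components of equal size the last product in (2.9) is
\[
\prod_{r<s}\prod_{j=1}^n\Gamma\big(q^{\lfloor(j-1)/k\rfloor}t^{j-1}t_rt_s\big).
\]
The cases $k=n$ and $k=1$ are the elliptic Selberg integral with couplings $t$ and $qt$ respectively.

\sect{3. PROOF OF THE REDUCTION FORMULA}

\sub{3.1 A symmetric form}
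Put $m=n+N$ and $\epsilon(z)=\prod_{i<j}\theta(tz_i^\pm z_j^\pm)$. For $g\in\cN^n_d$ define
\[
\Phi_Ng=\frac1{2^NN!}\sum_{\sigma\in W_m}\sigma\Big(g(t^{-1/2}w)\,\epsilon(z)\,
\frac{\prod_{i<j}A_t(w_i,w_j)\prod_{i,j}A_t(w_i,z_j)}{\prod_i\theta(w_i^2)}\Big).
\tag{3.1}
\]
Under $w_i\mapsto pw_i$, the shift by $t^{-1/2}$ in $g$ contributes an extra factor $t^{d+2}=t^{2N}$, while $\prod_jA_t(w_i,z_j)$ contributes $t^{-2N}$. Hence $\Phi_Ng\in\cS^m_d$, by the argument used for $\Sym g$.

The left side of (2.6) is $2^NN!\,G_m(\bt;q)L_m(\Phi_Ng;\bt;q)$. So Theorem 2.1 is equivalent to
\[
L_m(\Phi_Ng;\bt;q)=C_{n,N}\prod_{r<s}T_{n,N}(t_rt_s)\ L_n(\Sym g;t^{1/2}\bt;Q),
\tag{3.2}
\]
where
\[
C_{n,N}=\prod_{j=1}^N\frac{\theta(t^{n+j};q)_j}{\theta(t)},\qquad
T_{n,N}(x)=\prod_{0\le i<j<N}\theta(q^it^{n+j}x).
\]
For $n=0$ the theorem is the elliptic Selberg integral with coupling $Q$, so we assume $n\ge1$. We show that the two functionals of $g$ in (3.2) are proportional, then find how their ratio depends on $\bt$, and finally compute the constant. We begin with two sums.

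\stm{Lemma 3.1}
Let $g_0=\prod_{i=1}^n\theta(v_1w_i,v_2w_i,v_3w_i,t^{2(n-i)}v_1v_2v_3/w_i)\in\cN^n_0$. Then
\[
\Sym g_0=\prod_{j=0}^{n-1}\frac{\theta(t^{j+1})}{\theta(t)}\,\theta(t^jv_1v_2,t^jv_1v_3,t^jv_2v_3),
\qquad \Phi_1g_0=\frac{\theta(t^{n+1})}{\theta(t)}\Sym g_0 .
\]

\stm{Proof}
Both sums are constants. Evaluate the first at $(v_1,tv_1,\dots,t^{n-1}v_1)$. We have $A_t(x,y)=0$ for $y=(tx)^{\pm1}$, and $g_0=0$ if some $w_i=1/v_1$. Considering $w_1,w_2,\dots$ in turn, we see that only the term with $w_i=t^{n-i}v_1$ survives. Its value follows from
\[
\frac{1}{\theta(t^{2j}y^2)}\prod_{l=0}^{j-1}A_t(t^jy,t^ly)=\frac{\theta(t^{j+1})}{\theta(t)\,\theta(t^jy^2)}.
\]
Evaluate the second sum at $(y,ty,\dots,t^ny)$ with $y=t^{-1/2}v_1$. Only $w_i=t^{n+1-i}y$, $z_1=y^{\pm1}$ survive. We obtain the same product with $\theta(t^{j+1})$ replaced by $\theta(t^{j+2})$.\done

\sub{3.2 Proportionality}
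The next lemma is a non-symmetric variant of the description of $q$-difference de Rham cohomology used by Ito and Noumi \cite{IN}, following Aomoto. Assume the relation between the parameters in (2.1). Define subspaces of $\cN^n_d$ as follows.
\begin{itemize}
\item $R_0(\bt;q)$ consists of the functions $w_1^{-1}\varphi\prod_r\theta(t_rw_1)$, with $\varphi$ holomorphic and invariant under $w_1\mapsto1/(qw_1)$.
\item $R_i$, for $1\le i<n$, consists of the functions $\varphi\,\theta(tw_{i+1}/w_i)/\theta(w_{i+1}/w_i)$, with $\varphi$ holomorphic and antisymmetric in $w_i,w_{i+1}$.
\item $R_n$ consists of the functions $w_n\varphi$, with $\varphi$ invariant under $w_n\mapsto1/w_n$.
\end{itemize}

\stm{Lemma 3.2}
For generic parameters, $R_0+\dots+R_n$ has codimension at most one in $\cN^n_d$.

\stm{Proof}
Comparison of multipliers shows the following. In $R_0$, as a function of $q^{1/2}w_1$, $\varphi$ ranges over $\cS^1_{d-1}$. In $R_n$, as a function of $w_n$, it ranges over $\cS^1_{d+2}$. In $R_i$, as a function of $w_i,w_{i+1}$, it ranges over the exterior square of a space of theta functions of dimension $2d+4$.

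These definitions make sense for all $q,t,t_1,\dots,t_5\in\mathbb C^*$, with $t_6$ determined by (2.1). All the spaces have bases depending holomorphically on the logarithms of these parameters. By semicontinuity of rank it is enough to prove the assertion at one point, and we take $t=1$ with the other parameters generic.

Then $\cN^n_d=\Theta^{\otimes n}$ with $\dim\Theta=2d+4$, and $R_i$ consists of the tensors antisymmetric in positions $i,i+1$. Also $R_0=U_0\otimes\Theta^{\otimes(n-1)}$ and $R_n=\Theta^{\otimes(n-1)}\otimes U_1$, with $\dim U_0=d$ and $\dim U_1=d+3$. The quotient by all the $R_i$ is the $n$th symmetric power of $\Theta/(U_0+U_1)$. It remains to show that $U_0\cap U_1=0$.

Let $g\in U_0\cap U_1$. Then $g(1/t_1)=0$. If $g(q^{-j}/t_1)=0$, then $g(q^jt_1)=0$ because $g\in U_1$. Since $g\in U_0$ and $\prod_r\theta(q^jt_1t_r)\ne0$, this gives $g(q^{-j-1}/t_1)=0$. So $g$ has infinitely many zeros modulo $p^{\mathbb Z}$, and $g=0$.\done

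\stm{Proposition 3.3}
Both $g\mapsto L_m(\Phi_Ng;\bt;q)$ and $g\mapsto L_n(\Sym g;t^{1/2}\bt;Q)$ vanish on $R_0(t^{1/2}\bt;Q)$ and on $R_1,\dots,R_n$.

\stm{Proof}
If $g\in R_i$ with $1\le i<n$, the summands of $\Sym g$ and of (3.1) are antisymmetric in $w_i,w_{i+1}$. Both sums therefore vanish.

Let $g\in R_0(t^{1/2}\bt;Q)$. Then
\[
g(t^{-1/2}w)=w_1^{-1}\varphi\prod_r\theta(t_rw_1),
\]
with $\varphi$ holomorphic and invariant under $w_1\mapsto1/(qw_1)$. The part of the integrand of (2.6) that depends on $w_1$ is
\[
\varphi\ \frac{(qw_1^2;q)_\infty(w_1^{-2};q)_\infty}{w_1}\prod_r\Gamma(qt_rw_1,t_r/w_1)
\prod_y\frac{\Gamma(qtw_1y^\pm,ty^\pm/w_1)}{\Gamma(qw_1y^\pm,y^\pm/w_1)},
\]
where $y$ runs over the other variables. This is holomorphic for $1\le|w_1|\le1/|q|$. It changes sign under $w_1\mapsto1/(qw_1)$, which exchanges the two boundary circles. Hence the integral is zero. The same argument with bases $(p,Q)$, applied to (2.4), treats the second functional.

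Let $g=w_n\varphi\in R_n$. Then $\Sym g=0$, because $w_n/\theta(w_n^2)$ is odd under inversion. In (3.1), sum first over the group $W_{N+1}$ acting on $(y_1,\dots,y_{N+1})=(w_n,z_1,\dots,z_N)$. Apart from a $W_{N+1}$-invariant factor, the result is
\[
\epsilon(y)\sum_{i=1}^{N+1}\ \sum_{x=y_i^{\pm1}}\frac{x\,\varphi(t^{-1/2}x)}{\theta(x^2)\prod_{j\ne i}\theta(xy_j^\pm,ty_j^\pm/x)},
\tag{3.3}
\]
where $\varphi\in\cS^1_{2N}$ and its other arguments are suppressed. Consider
\[
Y(x)=\frac{x\,\theta(t/x^2)\,\varphi(t^{-1/2}x)}{\prod_{j=1}^{N+1}\theta(xy_j^\pm,ty_j^\pm/x)}.
\]
It satisfies $Y(px)=Y(x)$ and $Y(t/x)=-Y(x)$. So $Y(x)\,dx/x$ is a differential on $\mathbb C^*/p^{\mathbb Z}$ that is invariant under $x\mapsto t/x$. This map exchanges the poles $y_i^{\pm1}$ with the poles $ty_i^{\mp1}$. The residues at the points $y_i^{\pm1}$ thus add up to half the sum of all residues, which is zero. They are $-1/((p;p)_\infty^2\theta(t))$ times the terms of the double sum in (3.3). Hence $\Phi_Ng=0$.\done

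For $1\le r\le6$ let $g^{(r)}=g_0\prod_i\theta(t^{1/2}t_rw_i^\pm;Q)_d$. By (2.2),
\[
L_n(\Sym g^{(r)};t^{1/2}\bt;Q)=\Sym g_0\prod_{s\ne r}\prod_{j=1}^n\theta(t^jt_rt_s;Q)_d,
\tag{3.4}
\]
which is non-zero. Now apply Lemma 3.2 with the parameters $(t^{1/2}\bt;Q)$. Together with Proposition 3.3 it gives
\[
L_m(\Phi_Ng;\bt;q)=c(\bt)\,L_n(\Sym g;t^{1/2}\bt;Q),
\tag{3.5}
\]
where $c$ is meromorphic, symmetric in $t_1,\dots,t_6$, and independent of $g$.

\sub{3.3 Dependence on the parameters}
We determine $c$ from its zeros, as is done for (1.1) in \cite{Z}. We use the following results of Rains on interpolation functions (\cite[Section 3]{R06} and \cite[Section 8 and Corollary 9.3]{R10}). For a partition $\mu\subseteq(d^m)$ write $\langle\mu\rangle=(t_1q^{\mu_1}t^{m-1},\dots,t_1q^{\mu_m})$.

\stm{Proposition 3.4 (Rains)}
The space $\cS^m_d$ has a basis $P_\nu$, $\nu\subseteq(d^m)$, independent of $t_2,\dots,t_5$, with the following properties. We have $P_\nu(\langle\mu\rangle)=0$ unless $\nu\subseteq\mu$, and $P_\nu(\langle\nu\rangle)\ne0$. Furthermore,
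\[
L_m(P_\nu;\bt;q)=\prod_{i=1}^m\Big[\theta(t^{i-1}t_1t_6;q)_d\prod_{s=2}^5\theta(t^{m-i}t_1t_s;q)_{\nu_i}\,\theta(t^{i-1}t_st_6;q)_{d-\nu_i}\Big].
\tag{3.6}
\]
In Rains' notation $P_\nu=R^{*(m)}_\nu(z;t_1,q^dt_6)\prod_i\theta(t_6z_i^\pm;q)_d$, and (3.6) is his Kadell-type integral combined with (2.2).

\vspace{2mm}
The zeros come from a vanishing property similar to the wheel conditions of \cite{FJMM}.

\stm{Lemma 3.5}
Let $0\le i<j<N$. Then $L_m(\Phi_Ng;\bt;q)$, as continued by (3.6), vanishes when $q^it^{n+j}t_1t_2=1$.

\stm{Proof}
We first show that $(\Phi_Ng)(\langle\mu\rangle)=0$ whenever $\mu_{N-j}\le i$. No denominator in (3.1) vanishes at $\langle\mu\rangle$. The last $n+j+1$ coordinates of $\langle\mu\rangle$ split into at most $i+1\le j$ geometric progressions of ratio $t$.

Consider any term of (3.1). At least $j+1$ of these coordinates play the role of a $z$, so two of them lie in the same progression. Choose two such with no other $z$ between them. If they are adjacent, then $\epsilon(z)=0$. Otherwise the coordinates between them all play the role of a $w$, possibly inverted. Let $w_l$ be the one of least index. Both of its neighbours $y$ in the progression occur in a factor $A_t(w_l,y)$, and one of them is $(tw_l)^{\pm1}$. So the term vanishes.

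Now write $\Phi_Ng=\sum_\nu c_\nu P_\nu$. The set of $\mu$ with $\mu_{N-j}\le i$ is closed under taking subpartitions, so triangularity gives $c_\nu=0$ for $\nu_{N-j}\le i$. For every other $\nu$, the product (3.6) contains the factor $\theta(q^it^{n+j}t_1t_2)$.\done

Fix $t_1,t_4,t_5,t_6$ and the product $t_2t_3$, and put $u=(t_2/t_3)^{1/2}$. By (3.6), the left side of (3.5) lies in $\cS^1_{md}$ as a function of $u$. For $r\in\{1,4,5,6\}$ the function (3.4) lies in $\cS^1_{nd}$, and the functions for two different $r$ have no common zero. Therefore $c\in\cS^1_{Nd}$.

By Lemma 3.5 and symmetry, $c$ vanishes at all the zeros of
\[
\prod_{r\in\{1,4,5,6\}}T_{n,N}(t_rt_2)\,T_{n,N}(t_rt_3).
\]
(For the zeros belonging to $r$, take $g=g^{(r')}$ in (3.5) with another index $r'\in\{1,4,5,6\}$.) This product has simple zeros, and it lies in $\cS^1_{Nd}$ because $4\binom N2=Nd$. So $c/\prod_{r<s}T_{n,N}(t_rt_s)$ is independent of $u$. By symmetry it is independent of $\bt$. We have proved (3.2) with some constant $C'_{n,N}$, depending only on $p,q,t$, in place of $C_{n,N}$.

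\sub{3.4 The constant}
We use a familiar degeneration, in which one variable is pinched.

\stm{Lemma 3.6}
Let $F\in\cS^m_d$, $|\zeta|=1$, $t_1=\tau\zeta$ and $t_2=\tau/\zeta$. Let $\tau\uparrow1$, adjusting $t_3$ to keep (2.1), with $t_3,\dots,t_6$ staying in a compact subset of the unit disc. Then
\[
L_m(F;\bt;q)\to K\,L_{m-1}\big(F(\zeta,\cdot);t\zeta,t/\zeta,t_3,\dots,t_6;q\big),\qquad
K=\prod_{s=3}^5\theta(t^{m-1}t_st_6;q)_d.
\]

\stm{Proof}
The normalization $G_m$ has a simple pole at $\tau=1$. Put $x_i=z_i+1/z_i$ and $y=t_1+1/t_1$. On the torus, $\Delta_m$ is a function continuous up to $\tau=1$, multiplied by the squared modulus of
\[
\frac{\prod_{i<j}(x_i-x_j)}{\prod_i(x_i-y)}=\sum_{i=1}^m\frac{\pm1}{x_i-y}\prod_{\substack{j<l\\ j,l\ne i}}(x_j-x_l).
\]
The cross terms in the square have integrals $O(\log^2(1-\tau))$, so they do not contribute. In the diagonal terms, $(1-\tau)|x_i-y|^{-2}$ tends weakly to equal point masses at $z_i=\zeta^{\pm1}$. At such a point each remaining variable $z$ sees the factor
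\[
\Gamma(\zeta^\pm z^\pm)\,\frac{\Gamma(t\zeta^\pm z^\pm)}{\Gamma(\zeta^\pm z^\pm)}=\Gamma(t\zeta^\pm z^\pm).
\]
This proves the limit with some $K$ independent of $F$. To find $K$, take $F=\prod_i\theta(t_6z_i^\pm;q)_d$ and use (2.2) on both sides.\done

Lemma 3.1 gives $C'_{n,1}=C_{n,1}$. Let $N\ge2$ and take
\[
g=g'\prod_i\theta(t^{1/2}\zeta^\pm w_i^\pm),\qquad g'\in\cN^n_{d-2}.
\]
Set one argument of $\Phi_Ng$ equal to $\zeta$. The terms of (3.1) in which $\zeta^{\pm1}$ is a $w$ vanish. In the other terms, the new factor of $g(t^{-1/2}w)$ times $A_t(w_i,\zeta)$ equals $\theta(t\zeta^\pm w_i^\pm)$. Hence
\[
(\Phi_Ng)(\zeta,y)=\prod_{i=1}^{m-1}\theta(t\zeta^\pm y_i^\pm)\ (\Phi_{N-1}g')(y).
\]
Apply Lemma 3.6 to the left side of (3.2), followed by (2.2) and the case $N-1$. Apply (2.2) to the right side. Put $\bt'=(Q\zeta,Q/\zeta,t_3,\dots,t_6)$. Both sides are now multiples of $L_n(\Sym g';t^{1/2}\bt';Q)$, which is non-zero for suitable $g'$. With $t_1=\zeta$ and $t_2=1/\zeta$ we get
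\begin{multline*}
K\,C'_{n,N-1}\prod_{r<s}T_{n,N-1}(t'_rt'_s)\prod_{j=1}^{m-1}\Big[\theta(t^{j+1};q)_2\prod_{s=3}^6\theta(t^jt_s\zeta^\pm)\Big]\\
=C'_{n,N}\prod_{r<s}T_{n,N}(t_rt_s)\prod_{j=1}^n\Big[\theta(t^j;Q)_2\prod_{s=3}^6\theta(t^jt_s\zeta^\pm)\Big].
\tag{3.7}
\end{multline*}
From the definition of $T_{n,N}$,
\[
T_{n,N}(x)=T_{n,N-1}(Qx)\prod_{j=n+1}^{m-1}\theta(t^jx)=T_{n,N-1}(x)\,\theta(t^{m-1}x;q)_{N-1}.
\]
The first equality cancels all factors of (3.7) that contain $\zeta$. The second shows that the six pairs with $3\le r<s$ cancel $K$. Indeed $t^{2m-2}q^{d-1}t_3t_4t_5t_6=p$, so that
\[
\theta(t^{m-1}t_3t_6;q)_{N-1}\,\theta(t^{m-1}t_4t_5;q)_{N-1}=\theta(t^{m-1}t_3t_6;q)_d,
\]
and similarly for the other two pairings. For the pair $(1,2)$ we have
\[
\frac{T_{n,N}(1)}{T_{n,N-1}(Q^2)}=\frac{\prod_{j=n+1}^{m-1}\theta(t^j)\prod_{j=n+2}^{m-1}\theta(qt^j)}{\theta(q^2t^m;q)_{N-2}}.
\]
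What remains of (3.7) is $C'_{n,N}/C'_{n,N-1}=\theta(t^m;q)_N/\theta(t)$. So $C'_{n,N}=C_{n,N}$, and Theorem 2.1 is proved.

\sect{4. ITERATION OF THE REDUCTION FORMULA}

\sub{4.1 Proof of Theorem 2.2}
Put $q_\alpha=qt^{\alpha-1}$ and $u_{r\alpha}=t^{(\alpha-1)/2}\xi_r(e_{r\alpha})$, and write $\bu_\alpha=(u_{1\alpha},\dots,u_{6\alpha})$. Then
\[
\bu_1=\bt,\qquad u_{r,\alpha+1}=t^{1/2}u_{r\alpha}\,q_{\alpha+1}^{\,e_{r,\alpha+1}-e_{r\alpha}}.
\]
Delete from $E_\alpha\cdots E_k$ the factors in the second line of (2.7) with $l<e_{r\alpha}$. Call the result $g_\alpha$, regarded as a function of $x_i=t^{(1-\alpha)/2}z_i$, $i\le n_{\alpha-1}$. In particular $g_1=E_1\cdots E_k$. For $\alpha<k$ let
\[
h_\alpha(w)=\prod_{i=1}^{n_\alpha}\prod_{r=1}^6\theta(t^{1/2}u_{r\alpha}w_i^\pm;q_{\alpha+1})_{e_{r,\alpha+1}-e_{r\alpha}}\ \in\ \cS^{n_\alpha}_{2(N_\alpha-N_{\alpha+1})},
\]
and set $h_k=g_{k+1}=1$.

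For $e_{r\alpha}\le l<e_{r,\alpha+1}$ we have $\xi_r(l+1)=q_{\alpha+1}\xi_r(l)$. It follows that the part of $g_\alpha$ involving $x_1,\dots,x_{n_\alpha}$ is $(h_\alpha g_{\alpha+1})(t^{-1/2}x)$. The part involving $B_\alpha$ is
\[
\epsilon(x)\prod_{i<j}\frac{A_Q(x_i,x_j)}{A_t(x_i,x_j)}
\]
times the function $g_0$ of Lemma 3.1 in these variables, taken with $Q$ for $t$ and with each $v$ multiplied by $t^{(\alpha-1)/2}$. Downward induction on $\alpha$ shows that $g_\alpha\in\cN^{n_{\alpha-1}}_{2N_\alpha-2}$. Summing first over the group $W_{N_\alpha}$ that acts on $B_\alpha$, and using Lemma 3.1, we find
\[
\Sym g_\alpha=V_\alpha\,\Phi_{N_\alpha}(h_\alpha g_{\alpha+1}).
\tag{4.1}
\]

Let $\ell_\alpha=L_{n_{\alpha-1}}(\Sym g_\alpha;\bu_\alpha;q_\alpha)$ and $\ell_{k+1}=1$. By (2.4), $\int\cW=G_n(\bt;q)\ell_1$. Now (4.1), (3.2) and (2.2) give
\[
\frac{\ell_\alpha}{\ell_{\alpha+1}}=V_\alpha\,C_{n_\alpha,N_\alpha}\prod_{r<s}\Big[T_{n_\alpha,N_\alpha}(u_{r\alpha}u_{s\alpha})\prod_{j=1}^{n_\alpha}\theta(t^ju_{r\alpha}u_{s\alpha};q_{\alpha+1})_{f_{\alpha+1}-f_\alpha}\Big].
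\tag{4.2}
\]
Here $f=e_r+e_s$, and $C$ and $T$ are taken with base $q_\alpha$. We have
\[
u_{r\alpha}u_{s\alpha}=t_rt_s\,q^{f_\alpha}\,t^{\sum_{\beta<\alpha}(f_\alpha+1-f_\beta)}.
\]
So $T_{n_\alpha,N_\alpha}$ supplies the theta functions of $H(t_rt_s;f)$ that have index $\alpha$ and $l\ge f_\alpha$. The last product in (4.2) supplies those that have index greater than $\alpha$ and $f_\alpha\le l<f_{\alpha+1}$. Every theta function of (2.8) is obtained exactly once, and the gamma functions come from $G_n$.

Next we prove (2.10). Fix $l$ and put $\tau_\alpha=n_\alpha+\sum_{\beta\le\alpha}(l+1-f_\beta)_+$, so that $\tau_0=n$. In (2.8), the exponents of $t$ that accompany $q^l$ for the index $\alpha$ fill the interval $[\tau_\alpha,\tau_{\alpha-1})$. This interval is non-empty exactly when $l+1<f_\alpha+N_\alpha$. If $f_\alpha+N_\alpha$ is non-increasing, the non-empty intervals are consecutive and end at $n$. Their total length is $\#\{j:m_j>l\}$. So the theta functions in (2.8) multiply to $\prod_j\theta(t^{j-1}x;q)_{m_j}$, which gives (2.10).

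Finally, $\prod_\alpha C_{n_\alpha,N_\alpha}$ equals $\prod_{j=1}^n\theta(t^j)/\theta(t)$ times the theta functions of $H(qt;0)$. Hence, by (2.10),
\[
\prod_{j=1}^n\frac{\Gamma(t^j)}{\Gamma(t)}\prod_{\alpha=1}^kC_{n_\alpha,N_\alpha}=\frac{H(qt;0)}{\Gamma(qt)^n}=\prod_{j=1}^n\frac{\Gamma(q^{\rho_j+1}t^j)}{\Gamma(qt)}.
\]
This completes the proof of (2.9).\done

\sub{4.2 Biorthogonal functions}
Suppose that $N_\alpha=1$ for $\alpha>\gamma$, where $1\le\gamma<k$, and put $N_0=k-\gamma$. Write $w_i=t^{-\gamma/2}z_i$ for $i\le N_0$, and set
\[
\tilde q=qt^\gamma,\qquad u_r=u_{r,\gamma+1},\qquad l_r=e_{r,\gamma+1}-e_{r\gamma}.
\]
The $l_r$ may be any non-negative integers with sum $2N_\gamma-2$.

\stm{Corollary 4.1}
Let $\psi(w_1,\dots,w_{N_0})$ be meromorphic, $W_{N_0}$-invariant and unchanged under each $w_i\mapsto pw_i$. Suppose that $\psi\prod_{i,r}\theta(\tilde q^{-l_r}u_rw_i^\pm;\tilde q)_{l_r}$ is holomorphic. Then
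\[
\frac{\int\psi\,\cW}{\int\cW}=\frac{\int\psi\,\Delta_{N_0}(w;\bu;qt^\gamma)}{\int\Delta_{N_0}(w;\bu;qt^\gamma)}.
\]

\stm{Proof}
The hypothesis says that $\psi h_\gamma$ lies in the same space $\cS^{N_0}_{2N_\gamma-2}$ as $h_\gamma$. Carry out the first $\gamma$ reductions of Section 4.1 with $\psi h_\gamma$ in place of $h_\gamma$. The prefactors do not depend on $\psi$. Since $\Sym g_{\gamma+1}$ is a constant, the left side equals the ratio of $L_{N_0}(\psi h_\gamma;t^{1/2}\bu_\gamma;\tilde q)$ to $L_{N_0}(h_\gamma;t^{1/2}\bu_\gamma;\tilde q)$. Absorbing $h_\gamma$ into the gamma functions gives the right side.\done

Consider Rains' biorthogonal functions \cite[Section 8]{R10} for the density $\Delta_{N_0}(w;\bu;\tilde q)$. The function of the first family indexed by $\mu$ becomes holomorphic on multiplication by $\prod_i\theta(\tilde q^{-\mu_1}u_5w_i^\pm;\tilde q)_{\mu_1}$. The same holds for the function of the dual family indexed by $\nu$, with $u_6$ and $\nu_1$ in place of $u_5$ and $\mu_1$. So for $\mu_1\le l_5$ and $\nu_1\le l_6$ these functions are biorthogonal with respect to $\cW$, with the same normalized norms. This is an elliptic counterpart of Conjectures 4.1 and 4.4 of ref.~\cite{BF}. We do not claim that its limit covers the whole range of degrees conjectured there.

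\sect{Appendix}

Here we derive (1.2) from Theorem 2.2, using Rains' method of breaking the symmetry before taking the limit \cite{R09}. Let $\vartheta(x)=(x;q)_\infty(q/x;q)_\infty$, so that $\Gamma(px)=\vartheta(x)\Gamma(x)$. By \cite[Lemma 6.2]{R10}, the sum of
\[
\prod_{i<j}\frac{\vartheta(t/z_iz_j)}{\vartheta(1/z_iz_j)}\prod_i\frac{\vartheta(t_1/z_i,t_2/z_i,t_3/z_i,t^{n-1}t_1t_2t_3z_i)}{\vartheta(z_i^{-2})}
\]
over all $2^n$ inversions of the variables is $J=\prod_{j=1}^n\prod_{r<s\le3}\vartheta(t^{j-1}t_rt_s)$. With $F=\Sym(E_1\cdots E_k)$, it follows that $J$ times the right side of (2.9) equals
\begin{multline*}
\frac1{n!}\int F\prod_{i\ne j}\frac{\Gamma(tz_i/z_j)}{\Gamma(z_i/z_j)}\prod_{i<j}\theta(z_iz_j)\Gamma(tz_iz_j,pt/z_iz_j)\\
\times\prod_i\theta(z_i^2)\,\vartheta(t^{n-1}t_1t_2t_3z_i)\prod_{r\le3}\Gamma(t_rz_i,pt_r/z_i)\prod_{s>3}\Gamma(t_sz_i^\pm).
\tag{A1}
\end{multline*}
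We may integrate over $|z_i|=R$, provided that
\[
|pt_r|<R<|t_r|^{-1}\ \ (r\le3),\qquad |t_s|<R<|t_s|^{-1}\ \ (s>3),\qquad |pt|<R^2<|t|^{-1}.
\]
These conditions are convex in the logarithms of the moduli. So the identity continues analytically to the whole region that they define.

Regard $t=q^\lambda$, $q^a$ and $q^b$ as independent variables in the unit disc, and put $M=N_1-1$. Take $e_{3\alpha}=e_{6\alpha}=N_1-N_\alpha$, all other $e_{r\alpha}=0$, $v_1=v_2=v_3=p^{1/4}$, and
\[
\bt=\big(p^{-1/4}q^a,\ 1,\ q^{-M-a}t^{1-n},\ p^{1/4}q^{b+1},\ p^{1/2},\ p^{1/2}q^{-M-b}t^{1-n}\big).
\]
Put $z_i=p^{1/4}x_i$ with $|x_i|=1$, and let $p\downarrow0$. Below, $\omega$ stands for various signed Laurent monomials in $q,t,q^a$.

Consider the terms of $F$. Their poles at $x_i=x_j$ are cancelled by the density in (A1). Each inverted variable contributes $1/\theta(z_i^{-2})=O(p^{1/2})$, whereas the bounds on the other factors do not depend on the inversions. So only the terms without inversions survive, and $p^{nM/4}F$ tends to
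\[
\omega\prod_ix_i^{-M}\sum_{\sigma\in S_n}\sigma\Big(\prod_{i<j}\frac{1-tx_i/x_j}{1-x_i/x_j}\prod_\alpha\prod_{\substack{i,j\in B_\alpha\\ i<j}}(1-qtx_i/x_j)(1-tx_j/x_i)\Big).
\]
The rest of the integrand tends to
\[
\prod_{i\ne j}(x_i/x_j;q)_\lambda\prod_i\frac{\vartheta(q^{-M}x_i)}{(q^ax_i;q)_\infty(q^{b+1}/x_i;q)_\infty},
\]
and $\vartheta(q^{-M}x)=\omega x^M\vartheta(x)$. The product converges uniformly. After reversing the order of the variables, we see that $p^{nM/4}$ times (A1) tends to $\omega D$.

On the other side, $V_\alpha\to[N_\alpha]_{qt}!$. The factor $J$ replaces $\Gamma(t^{j-1}t_rt_s)$ by $\Gamma(pt^{j-1}t_rt_s)$ for $r<s\le3$. The fifteen pairs $(r,s)$ then behave as follows.
\begin{itemize}
\item The pairs $(1,2)$ and $(1,3)$ contain $nM$ theta functions in all, with arguments of order $p^{-1/4}$. They are asymptotic to $\omega p^{-nM/4}$.
\item The pair $(1,4)$ gives $\prod_j1/(q^{a+b+c_j+1};q)_\infty$, by (2.10).
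\item For $(2,3)$ and $(5,6)$, formula (2.10) applies with $m_j=M-\rho_{n+1-j}$. They give $\omega\prod_j(q^{a+c_j+1};q)_\infty$ and $\prod_j(q^{b+c_j+1};q)_\infty$ respectively.
\item For the other ten pairs, $t_rt_s$ has order $p^{1/4}$, $p^{1/2}$ or $p^{3/4}$, and the limit is $1$.
\end{itemize}
Therefore
\[
D=\omega\prod_\alpha[N_\alpha]_{qt}!\prod_{j=1}^n
\frac{(q^{a+c_j+1};q)_\infty(q^{b+c_j+1};q)_\infty(qt;q)_\infty}{(q^{a+b+c_j+1};q)_\infty(tq^{c_j+1};q)_\infty(q;q)_\infty}.
\]
As $q,t,q^a,q^b\to0$, both $D$ and the product tend to $1$. Hence $\omega=1$, and this is (1.2).

\end{document}
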